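\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ball}{\mathsf{B}}
\newcommand{\infmax}{\textsc{Inf-Max}}

\begin{document}

\title{An Elementary Proof of the Phase Transition for\\ Influence Maximization in Ising Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Which $k$ spins of an Ising model should be fixed, and to which values, to make the expectation of a weighted sum of the spins as large as possible?
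Chen and Mossel proved that, for bounded degree and bounded $k$, a nearly optimal choice can be found in linear time on the high-temperature side of the tree uniqueness threshold, and that the problem is intractable on the other side.
We give a simpler proof of both statements.
The algorithm differentiates Weitz's recursion and then solves knapsack problems.
The hardness is derived from exact \textsc{Max-Cut} with a greedily built gadget.
No result on spatial mixing, spectral independence or approximate counting is assumed, and the only fact about Ising models that we use without proof is Griffiths' inequality.
\end{abstract}

\section{Introduction}

Let $X$ be a random vector in $\{\pm1\}^V$, where $|V|=n$, and let $a\in[-1,1]^V$ be a vector of weights. Given a budget $k$, influence maximization is the problem
\[
\max_{|S|\le k,\ \sigma\in\{\pm1\}^S}\ \E\left[\,a\cdot X \mid X_S=\sigma\,\right].
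\]
The theory of such problems goes back to the work of Kempe, Kleinberg and Tardos \cite{KKT03} on cascades in social networks. Chen and Mossel \cite{CM23} studied the case where $X$ is drawn from an Ising model of maximum degree $\Delta$, with arbitrary external fields and couplings of both signs. They found that the complexity changes at the tree uniqueness threshold $\beta_c=\operatorname{arctanh}(1/(\Delta-1))$.

\begin{theorem}[\cite{CM23}; informal version of Theorems \ref{thm:alg} and \ref{thm:hard}]
Fix $\Delta$, $k$ and $\beta$, and allow all couplings of absolute value at most $\beta$.
\begin{itemize}
\item For $\beta<\beta_c$, a solution within $\eps$ of the optimum can be computed in time $O(n)\cdot\poly(1/\eps)$.
\item For $\beta>\beta_c$, this cannot be done in time $\poly(n,1/\eps)$ unless $\mathsf{RP}=\mathsf{NP}$.
\end{itemize}
\end{theorem}

The proof in \cite{CM23} is the only earlier one we know. Its algorithmic half compares the model with its restriction to a ball around $S$. This takes two radii and two imported theorems, strong spatial mixing \cite{Wei06,SST14} and total influence decay \cite{CLV20}. The algorithm then enumerates connected clusters, evaluates them with an approximate counting algorithm, and solves a budgeted independent set problem on an auxiliary graph of clusters. The hardness half rests on the inapproximability of the partition function \cite{Sly10,SS14,GSV16}, which is proved by second moment computations on random graphs or through the Bethe free energy of expanders.

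For the algorithm we keep the plan of replacing the objective by a local one, and we shorten both steps. Chen, Liu and Vigoda \cite{CLV20} observed that influences are derivatives of log-odds with respect to external fields. We use this to compute. The effect of fixing one spin on the whole sum $a\cdot X$ is a single directional derivative, so it is obtained by running Weitz's recursion \cite{Wei06} together with its derivative. Stopping at depth $r$ gives an explicit local objective, and one short induction bounds its error. To maximize it, we color the graph so that nearby vertices get different colors and guess the colors of the solution. What remains is a knapsack problem. This step is a deterministic relative of color coding \cite{AYZ95} and random separation \cite{CCC06}. The details are in Section~\ref{sec:alg}.

For the hardness, we pass to the partition function by a streamlined form of the reduction in \cite{CM23}. One could then quote \cite{SS14} and stop, as \cite{CM23} does. We show that the case needed here has a short direct proof. Its outline is that of Sly \cite{Sly10} and Sly and Sun \cite{SS14}: each vertex of a \textsc{Max-Cut} instance becomes a gadget, whose terminals are roots of trees as in \cite{Sly10}. The difference is that we join the gadgets by very weak edges. A first-order estimate of the free energy then suffices, and we need no expansion, no randomness, and no decomposition of the Gibbs measure into phases. This is done in Section~\ref{sec:hard}.

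\section{Preliminaries}

We fix integers $\Delta\ge3$, $k\ge1$ and a real $\delta>0$, and put $d=\Delta-1$. Implicit constants may depend on these parameters. The ball of radius $r$ around a vertex $v$ is denoted by $\ball(v,r)$. In a graph of maximum degree at most $\Delta$ it has at most $\Delta^{r+1}$ vertices. Vertex sets carry a fixed total order.

\subsection{Ising model}

An Ising model $M$ consists of a graph $G=(V,E)$, couplings $\beta\in\R^E$ and fields $h\in\R^V$. Its Gibbs distribution and its partition function $Z$ are defined by
\begin{equation}\label{eq:gibbs}
\mu(\sigma)=\frac1Z\exp\Big(\sum_{uv\in E}\beta_{uv}\sigma_u\sigma_v+\sum_{v\in V}h_v\sigma_v\Big),\qquad \sigma\in\{\pm1\}^V .
\end{equation}
The family $\MM(\Delta,\gamma)$ consists of the models with maximum degree at most $\Delta$ and $d\tanh|\beta_{uv}|\le\gamma$ on every edge.

To \emph{pin} $v$ to $s$ is to condition on $X_v=s$. For the other spins, this amounts to deleting $v$ and adding $s\beta_{uv}$ to the field of each neighbor $u$. Hence $\MM(\Delta,\gamma)$ is closed under pinning.

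\subsection{Tree recursion and Griffiths' inequality}

The \emph{effective field} at $v$ is
\[
y(M,v)=\frac12\log\frac{\Pr(X_v=+1)}{\Pr(X_v=-1)},\qquad\text{so that}\qquad \E X_v=\tanh y(M,v).
\]
For $\beta\in\R$ let
\[
f_\beta(x)=\frac12\log\frac{\cosh(x+\beta)}{\cosh(x-\beta)},\qquad\text{so that}\qquad
f_\beta'(x)=\frac{\sinh2\beta}{\cosh2x+\cosh2\beta}.
\]
These formulas give $f_\beta(\pm\infty)=\pm\beta$, $f'_\beta(0)=\tanh\beta$, and
\begin{equation}\label{eq:f}
|f_\beta|\le|\beta|,\qquad |f'_\beta|\le\tanh|\beta|,\qquad |f''_\beta|\le2|f'_\beta|\le 2\tanh|\beta| .
\end{equation}

Let $u_1<\dots<u_g$ be the neighbors of $v$, and write $\beta_i=\beta_{vu_i}$. Let $M_i$ be the model obtained from $M$ by deleting $v$, adding $\beta_j$ to the field of $u_j$ for $j<i$, and subtracting $\beta_j$ from the field of $u_j$ for $j>i$.

\begin{lemma}[Weitz's recursion \cite{Wei06}]\label{lem:weitz}
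We have $y(M,v)=h_v+\sum_i f_{\beta_i}(y(M_i,u_i))$.
\end{lemma}

\begin{proof}
Let $A_i$ be the partition function on $G-v$ when the field of $u_j$ is shifted by $\beta_j$ for $j\le i$ and by $-\beta_j$ for $j>i$. Then $e^{2y(M,v)}=e^{2h_v}A_g/A_0$, and
\[
\frac{A_i}{A_{i-1}}=\frac{\E_{M_i}\exp(\beta_iX_{u_i})}{\E_{M_i}\exp(-\beta_iX_{u_i})}=\exp\big(2f_{\beta_i}(y(M_i,u_i))\big).\qedhere
\]
\end{proof}

If $G$ is a tree rooted at $v$, then $y(M_i,u_i)$ is just the effective field of $u_i$ in its own subtree.

In Section~\ref{sec:hard} we also use \emph{Griffiths' inequality} \cite{Gri67,KS68}: if all couplings and fields are nonnegative, then deleting edges does not increase any $\E X_v$.

\subsection{Influence maximization}

A \emph{pinning} is an assignment $\sigma\in\{\pm1\}^S$ on a set $S\subseteq V$, and its size is $|\sigma|=|S|$. Its \emph{influence} is
\[
\Phi(\sigma)=\E[a\cdot X\mid X_S=\sigma]-\E[a\cdot X].
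\]
An instance of $k$-\infmax{} consists of a model on $n$ vertices, weights $a\in[-1,1]^V$, and an accuracy $\eps>0$, which we may take to be at most $1/2$. A solution is a pinning $\hat\sigma$ of size at most $k$ such that $\Phi(\hat\sigma)\ge\max_{|\sigma|\le k}\Phi(\sigma)-\eps$.

Since the inputs are real, the algorithm is charged unit cost for arithmetic and elementary functions. The hardness proof uses only rational instances of polynomial bit length.

\subsection{Main results}

The next two statements are the main theorems of \cite{CM23}.

\begin{theorem}[Algorithmic Result]\label{thm:alg}
For all $\Delta\ge3$, $k\ge1$ and $\delta\in(0,1)$, the problem $k$-\infmax{} on $\MM(\Delta,1-\delta)$ can be solved deterministically in time $O(n)\cdot(1/\eps)^{O(1)}$.
\end{theorem}

\begin{theorem}[Hardness Result]\label{thm:hard}
Let $\Delta\ge3$, $k\ge1$ and $\delta>0$. If a randomized algorithm solves $k$-\infmax{} on $\MM(\Delta,1+\delta)$ in time $\poly(n,1/\eps)$ with probability at least $3/4$, then $\mathsf{RP}=\mathsf{NP}$.
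\end{theorem}

\section{Algorithmic Result}\label{sec:alg}

In this section $M\in\MM(\Delta,\gamma)$ with $\gamma=1-\delta$. Define
\[
z(M,v)=\tfrac12\big(\E[a\cdot X\mid X_v=+1]-\E[a\cdot X\mid X_v=-1]\big).
\]
The conditional expectation $\E[a\cdot X\mid X_v]$ is an affine function of $X_v$ with slope $z(M,v)$. So pinning $v$ to $s$ changes the mean of $a\cdot X$ by $(s-\E X_v)\,z(M,v)$. For $\sigma\in\{\pm1\}^S$ and $v\in S$, let $M^{\sigma,v}$ be the model obtained by pinning the vertices of $S$ that precede $v$ according to $\sigma$. Pinning one vertex at a time gives
\begin{equation}\label{eq:Phi}
\Phi(\sigma)=\sum_{v\in S}\big(\sigma_v-\tanh y(M^{\sigma,v},v)\big)\,z(M^{\sigma,v},v).
\end{equation}
Here and below, $a$ is restricted to the vertices that remain in the model.

If $h$ is replaced by $h+ta$, then by \eqref{eq:gibbs} the derivative of $y(M,v)$ at $t=0$ is exactly $z(M,v)$. Differentiating Lemma~\ref{lem:weitz} therefore yields the pair of recursions
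\begin{equation}\label{eq:rec}
y=h_v+\sum_i f_{\beta_i}(y^i),\qquad z=a_v+\sum_i f'_{\beta_i}(y^i)\,z^i .
\end{equation}
Here a superscript $i$ means evaluation at $(M_i,u_i)$, and no superscript means evaluation at $(M,v)$.

\begin{definition}[Truncated Influence]
Put $y_0=h_v$ and $z_0=a_v$, and for $r\ge1$ put
\[
y_r=h_v+\sum_i f_{\beta_i}(y^i_{r-1}),\qquad z_r=a_v+\sum_i f'_{\beta_i}(y^i_{r-1})\,z^i_{r-1}.
\]
The \emph{truncated influence} $\Phi_r(\sigma)$ is the right side of \eqref{eq:Phi} with $y_r,z_r$ in place of $y,z$.
\end{definition}

The truncated influence is both accurate and easy to maximize.

\begin{proposition}\label{prop:approx}
If $|\sigma|\le k$, then $|\Phi(\sigma)-\Phi_r(\sigma)|\le12k(r+1)\gamma^r/\delta$.
\end{proposition}

\begin{proposition}\label{prop:opt}
For $r\ge1$, a maximizer of $\Phi_r$ among the pinnings of size at most $k$ can be found in time $O(n)\cdot e^{O(r)}$.
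\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Choose $r=O(\log(1/\eps))$ so that the bound in Proposition~\ref{prop:approx} is at most $\eps/2$. A maximizer of $\Phi_r$ is then within $\eps$ of optimal for $\Phi$. Proposition~\ref{prop:opt} finds one in time $O(n)\cdot(1/\eps)^{O(1)}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:approx}}

Let $w=\deg(v)/d$. We claim that, for every model in $\MM(\Delta,\gamma)$, every vertex $v$ and every $r\ge0$,
\begin{equation}\label{eq:ind}
|z-a_v|\le\frac{w\gamma}{\delta},\qquad |y-y_r|\le2w\gamma^r,\qquad |z-z_r|\le\frac{w(4r+1)\gamma^r}{\delta}.
\end{equation}
We use induction on the number of vertices. If $v$ is isolated, all three left sides vanish. Otherwise put $\theta_i=\tanh|\beta_i|$, so that $\sum_i\theta_i\le w\gamma$. In $M_i$ the vertex $u_i$ has lost its neighbor $v$, so \eqref{eq:ind} holds at $(M_i,u_i)$ with $1$ in place of $w$.

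In particular $|z^i|\le1+\gamma/\delta=1/\delta$. With \eqref{eq:f} and \eqref{eq:rec}, this gives the first bound, and hence the third for $r=0$. The second holds for $r=0$ because $\theta_i\le1/2$ implies $|\beta_i|\le2\theta_i$. For $r\ge1$, \eqref{eq:f} gives
\begin{align*}
|y-y_r|&\le\sum_i\theta_i\,|y^i-y^i_{r-1}|\le w\gamma\cdot2\gamma^{r-1},\\
|z-z_r|&\le\sum_i\theta_i\Big(2\,|y^i-y^i_{r-1}|\,|z^i|+|z^i-z^i_{r-1}|\Big)\le w\gamma\cdot\frac{4+(4r-3)}{\delta}\,\gamma^{r-1}.
\end{align*}
This proves \eqref{eq:ind}.

We always have $w\le3/2$, and so $|z|\le3/(2\delta)$. Truncation thus changes each of the at most $k$ terms of \eqref{eq:Phi} by at most
\[
|y-y_r|\,|z|+2\,|z-z_r|\le12(r+1)\gamma^r/\delta ,
\]
and the proposition follows. \qed

\subsection{Proof of Proposition~\ref{prop:opt}}

One value of $\Phi_r$ costs $e^{O(r)}$ time: there are at most $k\Delta^{r+1}$ recursive calls, and each makes and later undoes $O(1)$ changes to the model. Moreover, $y_r$ and $z_r$ at $v$ read only the part of the model inside $\ball(v,r)$, and pinning a vertex outside $\ball(v,r+1)$ does not alter that part. Hence, for pinnings $\sigma$ on $S$ and $\sigma'$ on $S'$,
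\begin{equation}\label{eq:add}
\Phi_r(\sigma\cup\sigma')=\Phi_r(\sigma)+\Phi_r(\sigma')\qquad\text{if }\dist_G(S,S')>r+1.
\end{equation}

Color $V$ greedily with $q=\Delta^{k(r+1)+1}$ colors so that distinct vertices within distance $k(r+1)$ get different colors. Fix a set of $k$ colors, and let $U$ be the set of vertices with these colors. Link two vertices of $U$ if their distance in $G$ is at most $r+1$, and let $U_1,\dots,U_p$ be the resulting components. Each $U_i$ has at most $k$ vertices. Indeed, a larger component would contain a connected set of $k+1$ vertices. These would be pairwise within distance $k(r+1)$, and so would need $k+1$ colors.

By \eqref{eq:add}, $\Phi_r$ is additive over $U_1,\dots,U_p$. Let $B_i(j)$ be its maximum over the pinnings of size at most $j$ inside $U_1\cup\dots\cup U_i$. Then $B_0(j)=0$, and for $0\le j\le k$ we have the knapsack recursion
\[
B_i(j)=\max\big\{B_{i-1}(j-|\tau|)+\Phi_r(\tau)\ :\ \tau\text{ a pinning inside }U_i,\ |\tau|\le j\big\}.
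\]
Each maximum has at most $3^k$ terms. So we find $B_p(k)$, and a pinning that attains it, in time $O(n)\cdot e^{O(r)}$. The same bound covers the coloring and the computation of the components.

Do this for every set of $k$ colors, of which there are at most $q^k=e^{O(r)}$, and output the best pinning found. It is optimal because every set of at most $k$ vertices lies in one of the sets $U$. \qed

\section{Hardness Result}\label{sec:hard}

The proof consists of two reductions, which meet at the partition function.

\begin{proposition}\label{prop:toZ}
Suppose that an algorithm as in Theorem~\ref{thm:hard} exists. Then, given a model in $\MM(\Delta,1+\delta)$ and $\alpha\in(0,1]$, one can estimate $\log Z$ within additive error $\alpha$, in time $\poly(n,1/\alpha)$ and with probability at least $9/10$.
\end{proposition}

\begin{proposition}\label{prop:cut}
From a graph $H$ one can construct in polynomial time two models in $\MM(\Delta,1+\delta)$ with the following property. Given their values of $\log Z$ within additive error $1$, the size of a maximum cut of $H$ can be computed in polynomial time.
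\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Computing the size of a maximum cut of a graph is $\mathsf{NP}$-hard \cite{GJS76}. The two propositions therefore give $\mathsf{NP}\subseteq\mathsf{BPP}$, which implies $\mathsf{RP}=\mathsf{NP}$ \cite{Ko82}.
\end{proof}

Proposition~\ref{prop:cut} uses two different couplings, as the family permits. It does not reprove the theorem of \cite{SS14,GSV16} that, unless $\mathsf{RP}=\mathsf{NP}$, there is no $\mathsf{FPRAS}$ for $Z$ at maximum degree $\Delta$ with zero field and a single coupling $\beta<-\beta_c$. The proof of Proposition~\ref{prop:toZ} introduces no new couplings. Combined with that theorem, it gives the hardness of $k$-\infmax{} for each such $\beta$, just as the reduction in \cite{CM23} does.

\subsection{Proof of Proposition~\ref{prop:toZ}}

Following \cite{CM23}, we let a vertex $v$ compete with isolated vertices. Put $p=\Pr(X_v=-1)$ and $\eps=\alpha/(20n)$. Give $v$ weight $1/2$ and the other vertices of $G$ weight $0$. Add $k$ isolated vertices with field $0$ and weight $w\in[0,1]$.

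Among the pinnings of size at most $k$, the largest influence is $p+(k-1)w$ for those that meet $G$, and $kw$ for those that do not. So a solution that meets $G$ certifies $p\ge w-\eps$, and one that does not certifies $p\le w+\eps$. A majority vote over repeated runs makes the probability of a false conclusion exponentially small. Binary search on $w$ then finds $p$ within $2\eps$.

Pin $v$ to a value whose estimated probability is at least $1/2$. The true probability is at least $2/5$, so we know its logarithm within $5\eps$. Repeat in the pinned model until all vertices are pinned. This produces a configuration $\sigma$ and, by the chain rule, an estimate of $\log\mu(\sigma)$ within $5n\eps<\alpha$. By \eqref{eq:gibbs} we obtain $\log Z$ with the same error. \qed

\subsection{Proof of Proposition~\ref{prop:cut}}

Fix a rational $\beta>0$ such that $\theta=\tanh\beta$ satisfies $1<d\theta\le1+\delta$. The function $F=df_\beta$ is odd, increasing and bounded. It is strictly concave on $[0,\infty)$, and $F'(0)=d\theta>1$. So it has a unique positive fixed point $y_*$, and $F'(y_*)<1$. For each fixed $x\in(0,\infty]$, the iterates $F^L(x)$ therefore converge to $y_*$ exponentially fast. Put $m=\tanh y_*>0$.

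We need a gadget whose terminals have bias at most about $m$ under every boundary condition, and can all be given bias about $m$ at little cost. Comparing these two situations on a tree through Griffiths' inequality is an idea from Dembo and Montanari \cite{DM10}. The greedy construction is in the spirit of Erd\H{o}s and Sachs \cite{ES63}.

\begin{lemma}\label{lem:gadget}
Given $\zeta\in(0,1/2]$, one can construct in time $\poly(1/\zeta)$ a graph $\Gamma$ of maximum degree at most $\Delta$, a set $T$ of $t\ge1/\zeta$ vertices of degree $d$, and a vertex set $W$, such that the Gibbs distribution $\mu$ on $\Gamma$ with coupling $\beta$ and zero field satisfies the following.
\begin{enumerate}[(i)]
\item Given any value of $X_W$, the spins in $T$ are independent, and their means are at most $m+\zeta$ in absolute value.
\item There is a distribution $\nu$ with $\nu\le e^{\zeta t}\mu$ pointwise and $\E_\nu X_v\ge m-\zeta$ for all $v\in T$.
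\end{enumerate}
\end{lemma}

\begin{proof}
Since $F'(0)>1$, there are constants $K\ge1$ and $c\in(0,1]$ such that $F^K(x)\ge4x$ on $[0,c]$. Choose $L\ge K$ with $L=O(\log(1/\zeta))$ so that $F^L(c)$ and $F^L(\infty)$ are within $\zeta$ of $y_*$. Set
\[
b=\frac{\zeta}{2\Delta^{L+1}},\qquad R=L+K\lceil\log_2(1/b)\rceil,\qquad t=\Delta^{3R+1}.
\]
Then $1/\zeta\le t\le\poly(1/\zeta)$.

Take $2t$ disjoint complete $d$-ary trees of depth $L$. Call their roots \emph{hubs}, and let $W$ be the set of their leaves. Call a vertex of $W$ \emph{open} while its degree is less than $\Delta$. As long as two open vertices are at distance more than $2R$, join them by an edge. The resulting graph $\Gamma$ has no cycle of length at most $2R+1$. Its open vertices are pairwise within distance $2R$, so at most $\Delta^{3R+1}=t$ vertices are within distance $R$ of an open vertex. Let $T$ consist of $t$ hubs that are not.

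(i) Fixing $X_W$ makes the trees independent. Each leaf adds $\pm\beta=f_\beta(\pm\infty)$ to the field of its parent. By Lemma~\ref{lem:weitz}, the effective field at a hub is then at most $F^L(\infty)\le y_*+\zeta$ in absolute value.

(ii) Let $\nu$ be the Gibbs distribution with field $b$ at every vertex. Jensen's inequality gives $\E_\mu\exp(b\sum_uX_u)\ge1$, and hence $\nu/\mu\le e^{b|V(\Gamma)|}\le e^{\zeta t}$.

Fix $v\in T$. The ball $\ball(v,R)$ induces a tree, which we root at $v$. By Griffiths' inequality, it suffices to bound the mean of $X_v$ on this tree. Every vertex of depth less than $R$ has $d$ children, except that hubs other than $v$ have $d-1$. Let $x_j$ be the least effective field of a vertex of depth $j$ in its own subtree. By Lemma~\ref{lem:weitz}, $x_j\ge b$ for all $j\le R$.

Distinct hubs are more than $2L\ge 2K$ apart. So a vertex $u$ of depth $j\le R-K$ and its next $K$ generations include at most one hub. Thus at least $d-1\ge d/2$ children of $u$ have complete $d$-ary subtrees down to depth $j+K$, and
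\[
x_j\ge(d-1)f_\beta\big(F^{K-1}(x_{j+K})\big)\ge\tfrac12F^K(x_{j+K})\ge\min\{2x_{j+K},c\}.
\]
Applying this $\lceil\log_2(1/b)\rceil$ times, starting from $x_R\ge b$, gives $x_L\ge c$. The first $L$ generations below $v$ are complete, so $x_0\ge F^L(c)\ge y_*-\zeta$ and $\tanh x_0\ge m-\zeta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cut}]
Let $H$ have vertices $1,\dots,N$, where we may assume that $N$ is large. Define
\[
Q(x)=-\sum_{ij\in E(H)}x_ix_j,\qquad Q^*=\max_{x\in\{\pm1\}^N}Q(x).
\]
Then $Q^*$ is an integer in $[0,N^2]$, and a maximum cut has $(Q^*+|E(H)|)/2$ edges. Since $Q$ is multilinear and homogeneous, its maximum on $[-\lambda,\lambda]^N$ is $\lambda^2Q^*$.

Put $\ell=\lceil\log_2N\rceil$ and $\kappa=\theta^{\ell+1}$. Let $\eta=N^{-C}$, where the integer constant $C$ is large enough that $\eta\le\kappa^2N^{-5}$. Apply Lemma~\ref{lem:gadget} with $\zeta=\eta^2$. Join each $v\in T$ to the root of a new complete binary tree of depth $\ell$, again with coupling $\beta$ and zero field, and name $N$ of its leaves $v_1,\dots,v_N$. This does not change the law of the spins on $\Gamma$. Given those spins, the new trees are independent, the one at $v$ depends only on $X_v$, and $X_{v_j}$ has mean $\kappa X_v$.

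The first model consists of $N$ disjoint copies of this graph, with spins $X^1,\dots,X^N$. The second has in addition, for each $v\in T$ and $ij\in E(H)$, an edge of coupling $-\eta$ between $v_j$ in copy $i$ and $v_i$ in copy $j$. Both models have polynomial size and lie in $\MM(\Delta,1+\delta)$. Their partition functions $Z_1,Z_2$ satisfy
\[
D:=\log\frac{Z_2}{Z_1}=\log\E\exp\Big(\eta\sum_{v\in T}Y_v\Big),\qquad Y_v=-\sum_{ij\in E(H)}X^i_{v_j}X^j_{v_i},
\]
where the expectation is taken in the first model. Note that $|Y_v|\le N^2$.

\emph{Upper bound.} Condition on the spins of $W$ in all copies. By (i), the $Y_v$ become independent. The mean of $Y_v$ becomes $\kappa^2Q(x)$, where $x_i$ is the conditional mean of $X^i_v$, so it is at most $\kappa^2(m+\zeta)^2Q^*$. Using $e^u\le1+u+u^2$ for $|u|\le1$, we get
\[
D\le t\big(\eta\kappa^2(m+\zeta)^2Q^*+\eta^2N^4\big).
\]

\emph{Lower bound.} Choose $s\in\{\pm1\}^N$ with $Q(s)=Q^*$. Independently in each copy $i$, draw the spins of $\Gamma$ from $\nu$, multiply them by $s_i$, and then draw the binary trees from their conditional law. By (ii) and the spin-flip symmetry of $\mu$, the resulting law is at most $e^{N\zeta t}$ times that of the first model. Under it, $Y_v$ has mean $\kappa^2(\E_\nu X_v)^2Q^*$. As $\zeta\le m$ for large $N$, Jensen's inequality gives
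\[
D\ge t\big(\eta\kappa^2(m-\zeta)^2Q^*-N\zeta\big).
\]

Since $\zeta=\eta^2$ and $\eta/\kappa^2\le N^{-5}$, the two bounds show that
\[
\frac{D}{t\eta\kappa^2m^2}=Q^*+O(1/N).
\]
Because $t\ge1/\eta^2$, an error of $2$ in $D$ changes the left side by $O(N^{-5})$. We can compute $\kappa$ and $m$ to relative error $N^{-3}$ in polynomial time, the latter by iterating $F$. Rounding to the nearest integer now gives $Q^*$.
\end{proof}

\end{document}
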